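\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Cos}{\mathcal C}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\sc Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Shrinking target horocycle equidistribution]{A short proof of shrinking target equidistribution of horocycles in cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take the part of a cusp above height $T$ in a hyperbolic surface of finite area, and a segment making up a proportion $L$ of a closed horocycle of length $1/y$. Tseng proved that the segment equidistributes on this shrinking target as $T\to\infty$ and $Ty\to0$, if $L$ is not too small. We give a short proof of both the non-effective and the effective form of this theorem. It reduces the problem to a fixed target by dilating each excursion into the cusp about its midpoint, and uses no Fourier series or stationary phase asymptotics. The proof needs only $L/\sqrt{Ty}\to\infty$, and it gives an error term in this whole range.
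\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a cofinite Fuchsian group in $G:=\PSL_2(\RR)$ whose cusps are represented by $\kappa_1=\infty,\kappa_2,\dots,\kappa_q$. We normalize so that the stabilizer of $\infty$ is the group $\Gamma_\infty$ of integer translations. Fix a cusp $\kappa_j$, with stabilizer $\Gamma_j$, and fix $\sigma\in G$ such that $\sigma\infty=\kappa_j$ and $\sigma^{-1}\Gamma_j\sigma=\Gamma_\infty$. When $j=1$, take $\sigma$ to be the identity. Points of the unit tangent bundle $T^1\HH$ of the upper half-plane are written $(z,\theta)$ with $z=x+iy$, and $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ acts by
\[
\gamma(z,\theta)=\left(\frac{az+b}{cz+d},\ \theta-2\arg(cz+d)\right).
\]
The map $\gamma\mapsto\gamma(i,0)$ identifies $G$ with $T^1\HH$, and $\mathrm d\mu=y^{-2}\dd x\dd y\dd\theta$ is a Haar measure.

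The closed horocycle $\{(x+iy,0):0\le x\le1\}$ equidistributes in $\Gamma\backslash G$ as $y\to0$; see Zagier~\cite{Zag} and Sarnak~\cite{Sar}. Hejhal~\cite{Hej} showed that the segment $\alpha\le x\le\beta$ does so too if $\beta-\alpha\ge y^{1/3-\delta}$. Str\"ombergsson~\cite{Str04} obtained the optimal exponent $1/2$, and later~\cite{Str13} an effective estimate for arbitrary horocycle segments (see also Flaminio and Forni~\cite{FF}). Tseng~\cite{Tse22} used Str\"ombergsson's results to treat test functions whose supports shrink into the cusp $\kappa_j$ at the rate $T^{-1}$. He proved that the averages over the segment, multiplied by $T$, converge to the expected limit, and he called this \emph{shrinking target horocycle equidistribution}.

In this paper, we give a short proof of both main theorems of~\cite{Tse22}. As there, the equidistribution input is Str\"ombergsson's theorem, applied to a fixed target. What we simplify is the passage from the shrinking target to the fixed one. No result of~\cite{Tse22} is used.

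\subsection{Statement of results}
Let $h:\RR/\ZZ\times\RR/2\pi\ZZ\to\CC$ be smooth, and set
\[
\langle h\rangle:=\frac1{\mu(\Gamma\backslash G)}\int_0^{2\pi}\!\!\int_0^1h(x,\theta)\dd x\dd\theta .
\]
In the coordinates of the cusp $\kappa_j$, the test function $\phi_{T,0}$ equals $h(x,\theta)$ above height $T$, and it vanishes elsewhere. The function $\phi_{T,\eta}$ is the variant whose cutoff is smoothed within distance $|\eta|\le\frac14$ of $T$. Both are defined in Section~\ref{subsec:functions}. Define $s_1\in[\frac12,1)$ so that $s_1(1-s_1)$ is the least eigenvalue in $(0,\frac14)$ of the Laplacian on $\Gamma\backslash\HH$, with $s_1=\frac12$ if there is none. Throughout, $\alpha<\beta$ are real numbers,
\[
L:=\beta-\alpha,\qquad \ell:=\min\{L,1\},\qquad\lambda:=1-s_1\in(0,\tfrac12],
\]
and implied constants depend only on $\Gamma$, $\sigma$, and $h$.

\begin{theo}\label{thm:main}
Let $T\ge3$, $|\eta|\le\frac14$, and $0<Ty\le\ell^2$. Then
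\begin{equation}\label{eqn:main}
\frac TL\int_\alpha^\beta\phi_{T,\eta}(x+iy,0)\dd x
=\langle h\rangle+O\left(T^{-1/2}+\left(\frac{Ty}{\ell^2}\right)^{\lambda/6}\right).
\end{equation}
\end{theo}

The next two corollaries give Theorems~1.1 and~1.2 of~\cite{Tse22}, respectively. Following that paper, fix $B_1>1$ and suppose that $T\ge B_1$. Write $Z:=Ty/B_1$.

\begin{coro}\label{coro:noneffective}
Let $\delta>0$. Then
\[
\frac TL\int_\alpha^\beta\phi_{T,0}(x+iy,0)\dd x\to\langle h\rangle
\]
as $T\to\infty$ and $Ty\to0$, uniformly for $L\ge\max\{T^{-1/6},Z^{1/2}\}Z^{-\delta}$, and in fact uniformly for $L\ge Z^{1/2-\delta}$.
\end{coro}

\begin{coro}\label{coro:effective}
Let $\delta>0$, $T\ge3$, $|\eta|\le\frac14$, $0<Z<1$, and
$1\ge L\ge\max\{T^4Z^{1/2},T^{-1/6}\}Z^{-\delta}$. Then
\[
\frac TL\int_\alpha^\beta\phi_{T,\eta}(x+iy,0)\dd x
=\frac T{\mu(\Gamma\backslash G)}\int_{\Gamma\backslash G}\phi_{T,\eta}\dd\mu
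+O\left(Z^{3\delta}+T^{7/2}(Z/L)^{\lambda}\right).
\]
\end{coro}

\begin{rema}
The main term in Corollary~\ref{coro:effective} is that of~\cite[Theorem~1.2]{Tse22}. In each of the four cases of that theorem, the error bound is a sum of nonnegative terms. One of them is $Z^{\delta}$ or $Z^{\delta/2}$. Another is $T^4|\eta|^{-4}(Z/L)^{\lambda}$, with a parameter $0<|\widetilde\eta|\le\frac14$ replacing $\eta$ when $\eta=0$. Hence the corollary implies all four cases.
\end{rema}

\subsection{Outline of the proof}
Put $Y:=Ty/2$. The horocycle at height $y$ visits the target of level $T$ along a family of intervals. If we dilate each interval about its own midpoint by the factor $T/2$, we get exactly the intervals along which the horocycle at height $Y$ visits the target of level $2$. The dilation preserves the angle in the cusp. The horizontal coordinate is not preserved, but at level $T$ it winds quickly around the cusp, and one integration by parts replaces $h$ by its horizontal average (Section~\ref{sec:parts}). The dilated intervals are disjoint, so at most two of them contain $\alpha$ or $\beta$. This reduces the problem to the fixed target on the same segment (Section~\ref{sec:renorm}), where Str\"ombergsson's theorem applies (Section~\ref{sec:fixed}).

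The idea of renormalizing term by term to a height comparable to $Ty$ is Tseng's~\cite{Tse22}, and so are the use of the coordinate $u$ in~\eqref{eqn:excursion} and the passage to the horizontal average. Tseng makes the comparison over a full period, against each character $e^{2\pi imx}$. The terms are estimated by Fourier expansion of $h$ and stationary phase, and counted by a bound for Kloosterman sums. The segment is then recovered by mollification and Jackson's theorem, which is where the restriction involving $T^{-1/6}$ arises. Our observation is that the comparison is local in $x$, so that it can be made on the segment itself and these steps can be omitted.

Related scalings appear in Tseng's later work~\cite{Tse23}, which treats fixed pieces of horospheres in $\SL(d,\ZZ)\backslash\SL(d,\RR)$ through Farey sequences, and in the work of Marklof and Pollicott~\cite{MP} on extreme cusp excursions.

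\section{Functions and horoballs}
In this section, we define the functions to be compared and record how the horoballs supporting them are spaced.

\subsection{The shrinking target and the fixed target}\label{subsec:functions}
Let $\Cos:=\Gamma_\infty\backslash\sigma^{-1}\Gamma$. Given a measurable $w:(0,\infty)\to[0,1]$ that vanishes on $(0,1]$, define a function on $\Gamma\backslash G$ by
\begin{equation}\label{eqn:series}
P[w,h](z,\theta):=\sum_{\gamma\in\Cos}f(\gamma(z,\theta)),
\qquad f(x+iy,\theta):=w(y)h(x,\theta).
\end{equation}
Unfolding gives
\begin{equation}\label{eqn:unfold}
\frac1{\mu(\Gamma\backslash G)}\int_{\Gamma\backslash G}P[w,h]\dd\mu
=\langle h\rangle\int_0^\infty w(v)\frac{\mathrm dv}{v^2}.
\end{equation}

Let $w_{T,0}:=\ind_{[T,\infty)}$. For $\eta\ne0$, let $w_{T,\eta}$ be any measurable function with values in $[0,1]$ that agrees with $w_{T,0}$ outside $[T-|\eta|,T+|\eta|]$. The mollified cutoffs of~\cite{Tse22} have this form. With $\bar h(\theta):=\int_0^1h(x,\theta)\dd x$, the shrinking and the fixed test functions are
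\[
\phi_{T,\eta}:=P[w_{T,\eta},h],\qquad\phi^0:=P[\ind_{[2,\infty)},\bar h].
\]
Note that $\langle\bar h\rangle=\langle h\rangle$.

\subsection{The spacing of the horoballs}
The bottom row $(c,d)$ of a coset $\gamma\in\Cos$ is defined up to sign, and we take $c\ge0$. We use Shimizu's lemma~\cite{Shi}: in a discrete subgroup of $G$ containing $\Gamma_\infty$, every nonzero lower left entry has absolute value at least $1$. The following consequences are standard.

\begin{lemm}\label{lemm:spacing}
Let $\gamma,\gamma'\in\Cos$ be distinct, with bottom rows $(c,d)$ and $(c',d')$.
\begin{enumerate}
\item Either $c\ge1$ or $\gamma$ is the coset $\Gamma_\infty$.
\item We have $|c'd-cd'|\ge1$.
\item The horoballs $\{z:\im\gamma z>1\}$ and $\{z:\im\gamma'z>1\}$ are disjoint.
\end{enumerate}
\end{lemm}

\begin{proof}
The element $\gamma^{-1}\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\gamma$ of $\Gamma$ has lower left entry $-c^2$, so $c\ge1$ or $c=0$. If $c=0$, then $\sigma\gamma\in\Gamma$ sends $\infty$ to $\kappa_j$, so $j=1$ and $\gamma\in\Gamma_\infty$. This proves (1).

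The element $g:=\gamma'\gamma^{-1}$ lies in $\sigma^{-1}\Gamma\sigma$ but not in $\Gamma_\infty$, which is the stabilizer of $\infty$ in that group. Its lower left entry $c'd-cd'$ is therefore nonzero, and (2) follows. By (2), $\im(gz)\le1/\im z$ for every $z\in\HH$, which gives (3).
\end{proof}

In particular, at most one term of~\eqref{eqn:series} is nonzero at any point.

\section{An application of integration by parts}\label{sec:parts}
In this section, we show that $h$ may be replaced by $\bar h$ along one excursion above height $T$. The argument is that of van der Corput's first derivative test (see~\cite[Chapter~VIII, \S1]{Ste}). Let $\vartheta(u):=-2\arg(u+i)$, so that $\int_\RR|\vartheta'(u)|\dd u=2\pi$.

\begin{lemm}\label{lemm:parts}
Let $T\ge1$, $U\ge0$, $x_0\in\RR$, and $p(u):=x_0-T(1+U^2)\dfrac u{1+u^2}$. Then, uniformly in $U$ and $x_0$,
\[
\int_{-U}^U\bigl(h(p(u),\vartheta(u))-\bar h(\vartheta(u))\bigr)\dd u=O(T^{-1/2}).
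\]
\end{lemm}

\begin{proof}
The points with $\bigl||u|-1\bigr|<T^{-1/2}$ contribute $O(T^{-1/2})$. On the rest of $[-U,U]$,
\[
|p'(u)|=T\,\frac{1+U^2}{1+u^2}\cdot\frac{|u^2-1|}{u^2+1}
\ge T\,\frac{\bigl||u|-1\bigr|}{|u|+1}\ge\frac{\sqrt T}3 .
\]
As $p''$ vanishes only at $0$ and $\pm\sqrt3$, this remaining set splits into at most six intervals $J$ on which $1/p'$ is monotone. The function $H(x,\theta):=\int_0^x(h(t,\theta)-\bar h(\theta))\dd t$ is smooth and periodic in both variables, and
\[
h(p,\vartheta)-\bar h(\vartheta)
=\frac1{p'}\frac{\mathrm d}{\mathrm du}H(p,\vartheta)-\frac{\vartheta'}{p'}\,\partial_\theta H(p,\vartheta).
\]
Integrating the first term by parts, we see that the integral over each $J$ has absolute value at most
$(4\|H\|_\infty+2\pi\|\partial_\theta H\|_\infty)\max_J|1/p'|=O(T^{-1/2})$.
\end{proof}

\section{Renormalizing one excursion at a time}\label{sec:renorm}
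In this section, we compare the shrinking target with the fixed target on an arbitrary segment. This is the main step.

\begin{prop}\label{prop:renorm}
Let $T\ge2$, $y>0$, and $Y:=Ty/2\le1$. Then
\[
T\int_\alpha^\beta\phi_{T,0}(x+iy,0)\dd x
=2\int_\alpha^\beta\phi^0(x+iY,0)\dd x+O\left(\frac L{\sqrt T}+\sqrt{Ty}\right).
\]
\end{prop}

\begin{proof}
Expand both integrands by~\eqref{eqn:series}. Since $y\le Y\le1$, the coset $\Gamma_\infty$, if it occurs, contributes to neither. Every other coset $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ has $c\ge1$. With $\xi:=-d/c$, we have, for $t>0$ and $u\in\RR$,
\begin{equation}\label{eqn:excursion}
\gamma(\xi+tu+it,0)=\left(\frac ac+\frac{-u+i}{c^2t(1+u^2)},\ \vartheta(u)\right).
\end{equation}
For $t=y$, this point has height at least $T$ exactly when $c^2Ty(1+u^2)\le1$. For $t=Y$, it has height at least $2$ under the very same condition. So only the cosets with $c^2Ty\le1$ contribute, and for these the condition is $|u|\le U$, where $U\ge0$ is defined by $1+U^2=1/(c^2Ty)$. Let $I:=[\alpha,\beta]$. Since $2Y=Ty$, the contributions of $\gamma$ to the two sides are
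\begin{align*}
A_\gamma&:=Ty\int_{-U}^U\ind_I(\xi+yu)\,h(p(u),\vartheta(u))\dd u,\\
A^0_\gamma&:=Ty\int_{-U}^U\ind_I(\xi+Yu)\,\bar h(\vartheta(u))\dd u,
\end{align*}
where $p$ is as in Lemma~\ref{lemm:parts} with $x_0=a/c$. Both $\xi+yu$ and $\xi+Yu$ lie in the interval $J_\gamma:=[\xi-YU,\xi+YU]$. There are three cases.

If $J_\gamma$ is disjoint from $I$, then $A_\gamma=A^0_\gamma=0$.

If $J_\gamma\subset I$, then $A_\gamma-A^0_\gamma=O(Ty/\sqrt T)$ by Lemma~\ref{lemm:parts}. By Lemma~\ref{lemm:spacing}(2), the midpoints belonging to distinct cosets satisfy $|\xi-\xi'|\ge1/(cc')\ge Ty$. Hence this case occurs at most $1+L/(Ty)$ times, and its total error is $O((L+Ty)/\sqrt T)$.

Otherwise, $J_\gamma$ contains $\alpha$ or $\beta$. The intervals $J_\gamma$ are pairwise disjoint by Lemma~\ref{lemm:spacing}(3), because $\im\gamma z\ge2$ on $J_\gamma+iY$. Hence this case occurs at most twice. As $U\le(Ty)^{-1/2}$, both $|A_\gamma|$ and $|A^0_\gamma|$ are at most $2\|h\|_\infty\sqrt{Ty}$.

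Adding the errors and using $Ty\le2$ completes the proof.
\end{proof}

\begin{rema}
The scale $\sqrt{Ty}$ in Theorem~\ref{thm:main} cannot be lowered, just as $\sqrt y$ cannot be lowered for a fixed target~\cite{Str04}. Fix a coset with bottom row $(c_0,d_0)$, $c_0\ge1$, and let $\xi_0:=-d_0/c_0$. Any other contributing coset has $|\xi-\xi_0|\ge\sqrt{Ty}/c_0$. Each term of $\phi_{T,0}(x+iy,0)$ is supported within $yU\le\sqrt{Ty}/T$ of its midpoint. So, for $T>3c_0$, this function vanishes whenever $1\le3c_0(x-\xi_0)/\sqrt{Ty}\le2$.
\end{rema}

\section{Equidistribution on the fixed target}\label{sec:fixed}
In this section, we apply Str\"ombergsson's theorem to $\phi^0$ by the usual smoothing from above and below. Let
\[
n(t):=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
a(t):=\begin{pmatrix}t^{1/2}&0\\0&t^{-1/2}\end{pmatrix}.
\]
For $g\in\Gamma\backslash G$, let $\dist(g)$ be the distance in $\Gamma\backslash\HH$ from the base point of $g$ to $\Gamma i$. Let $\|f\|_{W_4}$ be the $L^2$ Sobolev norm on $\Gamma\backslash G$ formed from the left-invariant derivatives of order at most $4$. The following is~\cite[Theorem~1]{Str13}, with the weight in its supremum norm taken to be trivial.

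\begin{theo}[Str\"ombergsson]\label{thm:Str}
Let $f\in C^4(\Gamma\backslash G)$ be bounded, with $\|f\|_{W_4}<\infty$. Let $g\in\Gamma\backslash G$, $\tau\ge10$, and $r:=\tau e^{-\dist(ga(\tau))}$. Then
\begin{multline*}
\frac1\tau\int_0^\tau f(gn(t))\dd t=\frac1{\mu(\Gamma\backslash G)}\int_{\Gamma\backslash G}f\dd\mu+O(\|f\|_\infty)\,r^{-1/2}\\
+O(\|f\|_{W_4})\left(r^{-1/2}\log^3(r+2)+r^{s_1'-1}+\tau^{s_1-1}\right),
\end{multline*}
where $s_1'\in[\frac12,s_1]$ and the implied constants depend only on $\Gamma$.
\end{theo}

We need only a crude form of this bound. Since $r\le\tau$ and $\lambda\le\frac12$, the total error for $r\ge1$ is $O(\|f\|_\infty+\|f\|_{W_4})\,r^{-5\lambda/6}$.

\begin{lemm}\label{lemm:fixed}
Let $Y>0$ and $R:=\ell^2/Y$. Then
\[
\frac2L\int_\alpha^\beta\phi^0(x+iY,0)\dd x=\langle h\rangle+O(R^{-\lambda/6}).
\]
\end{lemm}

\begin{proof}
We may assume that $L\le1$, since a longer interval can be cut into equal pieces of length in $[\frac12,1]$. We may assume that $R\ge10$, since $\phi^0$ is bounded. We may also assume that $\bar h\ge0$, since $\bar h$ is a linear combination of nonnegative smooth functions.

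The segment is $\{gn(t):0\le t\le\tau\}$ with $g=\Gamma n(\alpha)a(Y)$ and $\tau=L/Y\ge R$. The base point of $ga(\tau)$ is $\alpha+iL$. Moving up to $\alpha+i$ and then across to $\ZZ+i$ shows that $\dist(ga(\tau))\le\log(1/L)+1$. Thus $r\ge R/e$.

Let $\varepsilon:=R^{-\lambda/6}<1$. Fix a smooth $w:\RR\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and set
\[
w_-(v):=w\left(\frac{v-2}\varepsilon\right),\qquad w_+(v):=w_-(v+\varepsilon),\qquad f_\pm:=P[w_\pm,\bar h].
\]
Then $f_-\le\phi^0\le f_+$, and both $f_\pm$ have mean $\frac12\langle h\rangle+O(\varepsilon)$ by~\eqref{eqn:unfold}. Left-invariant vector fields are combinations of $y\partial_x$, $y\partial_y$, and $\partial_\theta$ whose coefficients are smooth functions of $\theta$. The derivatives of $w_\pm$ are supported in $[1,3]$, and the terms of $f_\pm$ are supported in disjoint horoballs. So $f_\pm$ and their left-invariant derivatives of order at most $4$ are uniformly $O(\varepsilon^{-4})$. As the volume is finite, $\|f_\pm\|_{W_4}=O(\varepsilon^{-4})$. By Theorem~\ref{thm:Str}, the averages of $f_\pm$ over the segment are
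\[
\tfrac12\langle h\rangle+O(\varepsilon+\varepsilon^{-4}R^{-5\lambda/6})=\tfrac12\langle h\rangle+O(\varepsilon),
\]
and the average of $\phi^0$ lies between them.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and its corollaries}
In this section, we combine Proposition~\ref{prop:renorm} with Lemma~\ref{lemm:fixed} and then specialize the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $\eta=0$, and assume only that $T\ge2$ and $Y=Ty/2\le\ell^2$. Divide the formula of Proposition~\ref{prop:renorm} by $L$ and apply Lemma~\ref{lemm:fixed}. Since $\sqrt Y/L\le R^{-1/2}\le R^{-\lambda/6}$, we obtain~\eqref{eqn:main}.

For $\eta\ne0$, let $\psi_S:=P[\ind_{[S,\infty)},1]$. Pointwise,
\[
|\phi_{T,\eta}-\phi_{T,0}|\le\|h\|_\infty(\psi_{T-1}-\psi_{T+1}).
\]
The case already proved applies to $\psi_{T\pm1}$, because $T\pm1\ge2$ and $(T\pm1)y/2\le\ell^2$. As $T/(T\pm1)=1+O(1/T)$, both of the numbers $\frac TL\int_\alpha^\beta\psi_{T\pm1}(x+iy,0)\dd x$ equal $\langle1\rangle$ up to the error in~\eqref{eqn:main}. Their difference is therefore bounded by that error.
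\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:noneffective}]
If $L\ge Z^{1/2-\delta}$, then $Ty/\ell^2\le B_1\max\{Z^{2\delta},Z\}$, which tends to $0$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:effective}]
We have $Ty=B_1Z\le T^8Z\le L^2$, so Theorem~\ref{thm:main} applies. By~\eqref{eqn:unfold}, the main terms of the theorem and the corollary differ by $O(1/T)$. It remains to bound $T^{-1/2}+\Delta$, where $\Delta:=(Ty/L^2)^{\lambda/6}$. From $B_1\le T$ and $L\ge1/T$, we get $\Delta^6\le(T^2Z/L)^\lambda\le T(Z/L)^\lambda$. Considering separately the cases $\Delta\le T^{-1/2}$ and $\Delta>T^{-1/2}$, we find that
\[
\Delta\le T^{-1/2}+T^{5/2}\Delta^6\le T^{-1/2}+T^{7/2}(Z/L)^\lambda .
\]
Finally, the hypothesis $1\ge T^{-1/6}Z^{-\delta}$ gives $T^{-1/2}\le Z^{3\delta}$.
\end{proof}

\end{document}
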